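\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\beql}[1]{\begin{equation}\label{#1}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A New Exponent for Weyl Sums over Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Work on the Waring--Goldbach problem depends on estimates for the Weyl
sum over primes,
\[S(\alpha;N)=\sum_{N/2<n\le N}\Lambda(n)e(\alpha n^k).\]
These are conveniently expressed in terms of the quantity
\[\Psi(\alpha;N)=\min_{q\in\mathbb{N}}\left(q+N^k\|q\alpha\|\right),\]
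where $\|x\|$ is the distance from $x$ to the nearest integer. One
seeks a bound
\beql{shape}
S(\alpha;N)\ll_{k,\ep}N^{1+\ep}\left(N^{-\rho}+\Psi(\alpha;N)^{-1/2}\right)
\eeq
for all real $\alpha$. The second term accounts for the major arcs,
and the problem is to make the minor arc exponent $\rho$ as large as
possible.

The first minor arc estimates are due to Vinogradov \cite{Vin}, whose
methods give an exponent of order $1/(k^2\log k)$. Weyl differencing
led to the exponents $4^{1-k}$ (Harman \cite{Har}), $2^{-k-1}$ (Kawada
and Wooley \cite{KaW}) and $2^{1-k}/3$ (Kumchev \cite{Kum}). For large
$k$ one does much better with Vinogradov's mean value theorem, in the
sharp form proved by Bourgain, Demeter and Guth \cite{BDG} and by
Wooley \cite{Wnec}. If we put $K=k(k+1)$, this states that
\beql{vmv}
\int_{[0,1]^k}\left|\sum_{h\le H}e(\xi_1h+\ldots+\xi_kh^k)\right|^Kd\bxi
\ll_{k,\ep}H^{K/2+\ep}.
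\eeq
Kumchev and Wooley \cite[Lemma 2.2]{KW} deduced that one may take
\beql{kw}
\rho=\frac{1}{3\min\big(2^{k-1}\,,\,k(k-1)\big)}
\eeq
for $k\ge 4$, and this appears to be the best exponent on record for
(\ref{shape}). (For a recent estimate covering general polynomial
phases see Diao and Yamagishi \cite{DY}.)
\bigskip

For the sum over all integers $n\le N$ the standard minor arc exponent
is exactly three times as large as (\ref{kw}), being $1/k(k-1)$ for
$k\ge 6$; see Bourgain \cite{Bou}. The loss arises when one passes
from primes to bilinear sums. Cauchy's inequality costs a factor $2$,
and a further factor $\tfrac32$ is lost because the resulting Weyl
sums may be as short as $N^{2/3}$. We shall show that, asymptotically
in $k$, the whole of the factor $3$ can be recovered.

\begin{theorem}\label{main}
Let $k\ge 5$ be an integer, and define
\[\sigma=\left\{\begin{array}{ll}
\dfrac{1}{k(k+3)}, & k\mbox{ odd},\\[3mm]
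\dfrac{1}{(k+1)(k+2)}, & k\mbox{ even}.\end{array}\right.\]
Then for any $\ep>0$ we have
\[S(\alpha;N)\ll_{k,\ep}N^{1+\ep}\left(N^{-\sigma}+\Psi(\alpha;N)^{-1/2}\right),\]
uniformly for $\alpha\in\R$ and $N\ge 2$.
\end{theorem}

This improves on (\ref{kw}) for every $k\ge 5$. For $k=5,6,7,8$ the
values of $1/\sigma$ are $40$, $56$, $70$, $90$, where (\ref{kw}) has
$48$, $90$, $126$, $168$. The exponent is still of order $k^{-2}$, and
so remains far from the value $\tfrac12$ which one might hope for.
Moreover our argument makes essential use of the fact that the phase
is a monomial.

The result may be put in more traditional shapes.
\begin{corollary}\label{c1}
If $k\ge 5$ and $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$, then
\[S(\alpha;N)\ll_{k,\ep}N^{1+\ep}\left(N^{-\sigma}+q^{-1/2}+q^{1/2}N^{-k/2}\right).\]
\end{corollary}

\begin{corollary}\label{c2}
If $k\ge 5$ and $\alpha$ is a real algebraic irrational, then
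\[\sum_{p\le N}e(\alpha p^k)\ll_{\alpha,k,\ep}N^{1-\sigma+\ep}.\]
\end{corollary}

Theorem \ref{main} comes from two estimates for double sums. To state
them we write $m\sim M$ for the condition $M\le m<4^kM$, and we set
\[f(\theta;X)=\max_{I\subseteq(0,X]}\left|\sum_{n\in I}e(\theta n^k)\right|,\]
the maximum being over intervals $I$. The first estimate is of Type
II. Its main feature is that the saving does not deteriorate as the
inner sum becomes shorter.

\begin{theorem}\label{T2}
Let $k\ge 5$ and $MX=N$, with $N^{2\sigma}\le M\le N^{1/3}$. Suppose
that $\Psi=\Psi(\alpha;N)\ge N^{3/4}$, and that either $M^k\le\Psi$ or
$\Psi\le N$. Then
\[\sum_{m\sim M}a_m\sum_{n\in I_m}b_n\,e(\alpha m^kn^k)\ll_{k,\ep}N^{1-\sigma+\ep}\]
for any intervals $I_m\subseteq(0,X]$ and any complex numbers
$a_m,b_n$ of modulus at most $1$.
\end{theorem}

The condition $M^k\le\Psi$ is a serious restriction when $\Psi$ is of
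intermediate size. However it is complemented by a Type I estimate in
which the inner sum may be as short as $\Psi^{1/k}$.

\begin{theorem}\label{T1}
Let $k\ge 5$ and $MX=N$, with $M\ge 1$. Suppose that
$\Psi=\Psi(\alpha;N)\ge N^{3/4}$, and that either $X^k\ge\Psi\ge N$ or
$X\ge N^{1/2-\sigma}$. Then
\[\sum_{m\sim M}f(\alpha m^k;X)\ll_{k,\ep}N^{1-\sigma+\ep}.\]
\end{theorem}

It may be helpful to indicate where the gain comes from. In Theorem
\ref{T2} Cauchy's inequality produces about $M^2$ Weyl sums of length
$X$, with coefficients $\alpha(m_1^k-m_2^k)$. In \cite{KaW},
\cite{Kum} and \cite{KW} those on the minor arcs are estimated one at
a time. We shall instead restrict each of them to nearly $X^2$ short
progressions $n+dh$, and show that the resulting polynomials in $h$,
of which there are nearly $N^2$ altogether, are well spaced. A single
application of (\ref{vmv}) then saves nearly $N^{2/K}$, whatever the
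size of $M$.

The principle of bounding an exponential sum by a mean value and a
spacing estimate is Vinogradov's \cite{Vin}, and shifts by a product
are familiar from his work and that of Korobov \cite{Kor} on the
zeta-function. The separate treatment of those inner sums which lie
on major arcs follows the pattern of \cite{KaW} and \cite{Kum}. What
we add is the solution of the joint spacing problem, in Lemma
\ref{spII}, and the way in which the two theorems above are made to
meet at $\Psi^{1/k}$.

Section \ref{sec2} relates sums of $f(\theta;X)$ to the multiplicity
$\cN$ of a family of points in the torus. This multiplicity is
estimated in Section \ref{secN}, and the theorems and their
corollaries are deduced in Section \ref{sPT}.

\section{Preliminary Steps}\label{sec2}

From now on $k\ge 5$ is fixed, implied constants may depend on $k$ and
$\ep$, and $N$ is sufficiently large in terms of these. We allow the
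value of $\ep$ to change from one occurrence to the next. If we put
$J=[(k+3)/2]$ then $J\ge 4$, and
\beql{sig}
\sigma=\frac{1-1/J}{K},\;\;\;\;\;
k\sigma\le\frac{1}{k+3}\le\min\left(\frac18\,,\,\frac1J\right).
\eeq
The symbol $\Psi$ without arguments will always mean $\Psi(\alpha;N)$.
On choosing $q$ to attain the minimum in its definition we may write
\beql{aq}
\alpha=\frac aq+\beta,\;\;\;(a,q)=1,\;\;\;\Psi=q(1+N^k|\beta|)\le 2N^{k/2},
\eeq
the final inequality being a consequence of Dirichlet's approximation
theorem.

Given a real number $H\ge 2$ and a vector $\bxi\in\R^k$, we define
\[W(\bxi)=\max_{I\subseteq(0,H]}\left|\sum_{h\in I}e(\xi_1h+\ldots+\xi_kh^k)\right|.\]
We say that $\bxi$ and $\bxi'$ are {\em close} if
\[\|\xi_j-\xi_j'\|\le H^{-j}\;\;\mbox{ for }1\le j\le k.\]
The {\em multiplicity} $\cN$ of a finite family of vectors is the
largest number of members which are close to any one member, the
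latter being included in the count. Our first lemma is a form of
Vinogradov's method. As in Heath-Brown \cite[\S 2]{HBk} we use partial
summation to move within a box with sides $H^{-j}$. A similar result
is given by Hu \cite[\S\S 3 \& 4]{Hu}.

\begin{lemma}\label{sieve}
If the family $\bxi^{(1)},\ldots,\bxi^{(R)}$ has multiplicity $\cN$, then
\[\sum_{i\le R}W(\bxi^{(i)})\ll H^{1+\ep}R^{1-1/K}\cN^{1/K}.\]
\end{lemma}

Let $B$ be the box of vectors $\bde$ with $|\delta_j|\le\tfrac12H^{-j}$
for each $j$, so that $B$ has volume $H^{-K/2}$. For $\bde\in B$ the
function $e(-\delta_1x-\ldots-\delta_kx^k)$ has total variation $O(1)$
on $[0,H]$, whence $W(\bxi)\ll W(\bxi+\bde)$. Moreover no point of
$\R^k/\Z^k$ lies in more than $\cN$ of the boxes $\bxi^{(i)}+B$. Thus
\[\sum_{i\le R}W(\bxi^{(i)})^K\ll\cN H^{K/2}\int_{[0,1]^k}W(\bxi)^Kd\bxi.\]
We may detect the condition $h\in I$ by orthogonality, obtaining
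\[W(\bxi)\le\int_0^1\left|\sum_{h\le H}
e\big((\xi_1+\gamma)h+\xi_2h^2+\ldots+\xi_kh^k\big)\right|
\min(H,\|\gamma\|^{-1})\,d\gamma.\]
H\"older's inequality and (\ref{vmv}) then show that the integral of
$W^K$ is $O(H^{K/2+\ep})$. Hence
$\sum_iW(\bxi^{(i)})^K\ll\cN H^{K+\ep}$, and the lemma follows from a
second application of H\"older's inequality.
\bigskip

The vectors to which we apply this are the coefficient vectors
$\bxi(\theta,d,n)$ of the polynomials $\theta(n+dh)^k$, given by
\[\xi_j(\theta,d,n)=\binom{k}{j}\theta n^{k-j}d^j,\;\;\;(1\le j\le k).\]
Let $d$ be a positive integer with $dH\le X$. For any interval
$I\subseteq(0,X]$ we have
\[[H]\sum_{x\in I}e(\theta x^k)=\sum_{|n|\le X}\;
\sum_{\substack{1\le h\le H\\ n+dh\in I}}e\big(\theta(n+dh)^k\big),\]
since each pair $x,h$ corresponds to exactly one $n$. The inner sum
runs over an interval, so that
\beql{shift}
f(\theta;X)\ll H^{-1}\sum_{|n|\le X}W\big(\bxi(\theta,d,n)\big).
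\eeq

When $\Psi(\theta;X)$ is small we use a major arc approximation
instead. If $\theta=b/r+\gamma$ with $(b,r)=1$, then Vaughan
\cite[Theorem 4.1]{Vau} shows that
\[\sum_{n\le x}e(\theta n^k)=\frac1r\sum_{n=1}^re(bn^k/r)\int_0^xe(\gamma t^k)dt
+O\big(r^{1/2+\ep}(1+x^k|\gamma|)^{1/2}\big).\]
The complete sum is $O(r^{1-1/k})$, by \cite[Theorem 4.2]{Vau}, and
the integral is $O(\min(x,|\gamma|^{-1/k}))$. We therefore have
\beql{major}
f(\theta;X)\ll X\Psi(\theta;X)^{-1/k}+\Psi(\theta;X)^{1/2+\ep}.
\eeq

We shall need to average the first term of (\ref{major}), and for this
we use an elementary counting result.

\begin{lemma}\label{cong}
Let $g$ and $q_1$ be divisors of $q$, and let $c\in\Z$. Then an
interval of length $Z$ contains
\[\ll q^{\ep}(1+g^{k-1}Z/q_1)\]
integers $m$ for which $(m,q)=g$ and $m^k\equiv c\pmod{q_1}$.
\end{lemma}

To see this we write $m=gm_0$, so that $(m_0,q/g)=1$. The congruence
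determines $m_0^k$ modulo $q_2=q_1/(q_1,g^k)$. Every prime factor of
$q_2$ divides $q/g$, whence $m_0$ is coprime to $q_2$. It follows that
$m_0$ lies in one of at most $2k^{\omega(q_2)}\ll q^{\ep}$ residue
classes modulo $q_2$. Since $q_2\ge q_1g^{-k}$, and $m_0$ is confined
to an interval of length $Z/g$, this proves the lemma.

\begin{lemma}\label{avmaj}
Let $MX=N$ with $1\le M\le N^{1/3}$, and suppose that
$\Psi\ge N^{3/4}$. Then for any integer $c$ with $0\le c\le(4^kM)^k$
we have
\[\sum_{m\sim M}\Psi\big(\alpha(m^k-c);X\big)^{-1/k}\ll N^{\ep}(MN^{-2\sigma}+1).\]
When $c=0$ the term $1$ may be omitted.
\end{lemma}

We write $u=m^k-c$ and $g=(m,q)$. Terms with
$\Psi(\alpha u;X)>N^{1/4}$ contribute $O(MN^{-2\sigma})$, by
(\ref{sig}). The number of $m$ with $g>N^{2\sigma}$ is
$O(MN^{\ep-2\sigma})$, as one sees on summing over the divisors of
$q$. For any remaining $m$ we have $g^k\le N^{1/4}$, and there is a
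positive integer $r$ such that
\[r+X^k\|r\alpha u\|\le N^{1/4}.\]
Since $u\ll M^k$ and $X\ge N^{2/3}$, it follows from (\ref{aq}) that
\[\left\|\frac{rau}{q}\right\|\le\|r\alpha u\|+r|\beta u|
\ll N^{1/4}X^{-k}\frac{\Psi}{q}\ll\frac{N^{1/4-k/6}}{q}.\]
For large $N$ this forces $q\mid ru$, and then
$r|\beta u|=\|r\alpha u\|\le N^{1/4}X^{-k}$.

If $c=0$ we deduce that $q\le rg^k\le N^{1/2}$, and that
\[qN^k|\beta|\le g^kX^kr|\beta|m^k\le N^{1/2}.\]
This contradicts our assumption on $\Psi$, so that there are no
remaining values of $m$. For general $c$ we put $t=(r,q)\le N^{1/4}$.
Then
\[m^k\equiv c\pmod{q/t}\;\;\;\mbox{and}\;\;\;
|\beta|\,|m^k-c|\le N^{1/4}X^{-k}t^{-1}.\]
For given $t$ the second condition restricts $m\sim M$ to an interval
of length
\[\ll\frac{MN^{1/4}}{t(1+N^k|\beta|)}.\]
According to Lemma \ref{cong} each pair $g,t$ therefore produces
\[\ll N^{\ep}(1+g^{k-1}MN^{1/4}\Psi^{-1})\ll N^{\ep}(1+MN^{-1/4})\]
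values of $m$. There are $O(N^{\ep})$ such pairs, and Lemma
\ref{avmaj} follows.

\section{The multiplicity $\cN$}\label{secN}

We have two families of vectors to consider, in both of which $MX=N$.
For Theorem \ref{T1} it will be enough to take $d=1$ and $H=X$, and
the problem is then mainly one about leading coefficients.

\begin{lemma}\label{spI}
Let $g\mid q$, and set
\[\nu=(1+\Psi X^{-k})(1+M\Psi^{-1}).\]
Then for any real $\gamma$ there are $O(N^{\ep}g^{k-1}\nu)$ integers
$m\sim M$ with $(m,q)=g$ and $\|\alpha m^k-\gamma\|\le X^{-k}$.
Moreover, if $H=X\ge 2$, the family of vectors $\bxi(\alpha m^k,1,n)$
for which
\[m\sim M,\;\;\;(m,q)=g,\;\;\;\Psi(\alpha m^k;X)>3kX,\;\;\;|n|\le X\]
has multiplicity $\cN\ll N^{\ep}g^{k-1}\nu$.
\end{lemma}

For each $m$ counted in the first assertion there is an integer
$b\equiv am^k\pmod q$ such that
\[|b/q+\beta m^k-\gamma|\le X^{-k}.\]
This implies that $b-q\gamma\ll qX^{-k}+q|\beta|M^k=\Psi X^{-k}$, so
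that there are $O(1+\Psi X^{-k})$ possibilities for $b$. Each of them
determines $m^k$ modulo $q$, and restricts $m$ to an interval of
length $O(M/(1+N^k|\beta|))$. The first assertion now follows from
Lemma \ref{cong}.

For the second assertion we fix a vector $\bxi$ and count members of
the family close to it. The coordinate $j=k$ leaves
$O(N^{\ep}g^{k-1}\nu)$ choices for $m$. If one such $m$ occurred with
two values $n\ne n'$, the coordinate $j=k-1$ would yield
\[\|k(n-n')\alpha m^k\|\le 2X^{1-k}.\]
We would then have $\Psi(\alpha m^k;X)\le 2kX+2X$, which has been
excluded. This completes the proof of the lemma.
\bigskip

For Theorem \ref{T2} we want $H$ to be small, so that there are many
values of $d$ available. We fix $\eta\in(0,\tfrac14]$, take $N$ large
in terms of $\eta$, and set
\beql{HD}
H=X^{2/J+\eta},\;\;\;\;\;D=X/H\ge X^{1/4}.
\eeq
The leading coefficient is no longer enough to separate our vectors.
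Instead we shall exploit the fact that the numbers $\theta n^{k-j}d^j$
form a geometric progression.

\begin{lemma}\label{spII}
Suppose that $1\le M\le N^{1/3}$ and $M^k\le\Psi$. Let $\cU$ be a set
of integers $u$ with
\[|u|\le(4^kM)^k\;\;\;\mbox{and}\;\;\;\Psi(\alpha u;X)>X^{2-2/J}.\]
Then for each $u\in\cU$ there is a set $\cD_u$, consisting of all but
$O(1)$ of the primes in $(D/2,D]$, such that the family of vectors
$\bxi(\alpha u,d,n)$ with
\beql{fam}
u\in\cU,\;\;\;d\in\cD_u,\;\;\;|n|\le X,\;\;\;d\nmid n
\eeq
has multiplicity $\cN\ll 1$.
\end{lemma}

The following result, which removes powers of $d$ from a rational
approximation, will be used twice in the proof.

\begin{lemma}\label{divide}
Let $d,n$ be coprime integers with $1\le d\le D$ and $|n|\le X$, and
let $1\le s\le l$ be integers. Suppose that $\psi$ and $\lambda$ are
real numbers such that
\[\|\psi n^id^{l-i}\|\le\lambda H^i,\;\;\;(0\le i\le s),\]
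and that $2\lambda XH^{s-1}<1$. Then $\|\psi d^{l-s}\|\le\lambda d^{-s}$.
\end{lemma}

Indeed, if $b_i$ is an integer nearest to $\psi n^id^{l-i}$, then
\[|nb_{i-1}-db_i|\le X\lambda H^{i-1}+D\lambda H^i=2\lambda XH^{i-1}<1\]
for $1\le i\le s$. Thus $nb_{i-1}=db_i$ for each $i$, whence
$n^sb_0=d^sb_s$. It follows that $d^s\mid b_0$, and it remains only to
divide the inequality $|\psi d^l-b_0|\le\lambda$ by $d^s$.
\bigskip

To prove Lemma \ref{spII} we take $u,u'\in\cU$, primes
$d,d'\in(D/2,D]$, and integers $n,n'\in[-X,X]$ with $d\nmid n$ and
$d'\nmid n'$. We suppose that $\bxi(\alpha u,d,n)$ and
$\bxi(\alpha u',d',n')$ are close, and we shall specify the primes to
be excluded from $\cD_u$ as we go along. We write
\[y_j=k!\,\alpha u\,n^{k-j}d^j,\;\;\;\;\;y_j'=k!\,\alpha u'\,n'^{\,k-j}d'^{\,j}.\]
Since $\binom kj$ divides $k!$ we have
\beql{yy}
\|y_j-y_j'\|\le k!\,H^{-j},\;\;\;(1\le j\le k).
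\eeq
Our first goal is to show that the determinant $\Delta=nd'-n'd$
vanishes.

Suppose to the contrary that $\Delta\ne 0$, so that
$1\le|\Delta|\le 2XD$. For $2\le j\le k$ we have
\[d'y_{j-1}'-n'y_j'=0\;\;\;\mbox{and}\;\;\;
d'y_{j-1}-n'y_j=k!\,\Delta\alpha u\,n^{k-j}d^{j-1}.\]
It therefore follows from (\ref{yy}) that
\[\|k!\,\Delta\alpha u\,n^{k-j}d^{j-1}\|\le k!\,(DH^{1-j}+XH^{-j})=2\,k!\,XH^{-j}.\]
We apply Lemma \ref{divide} with $\psi=k!\,\Delta\alpha u$ and
\[\lambda=2\,k!\,XH^{-k},\;\;\;l=k-1,\;\;\;s=k-J+1.\]
This is permissible because $s\le k-2$ and
$\lambda XH^{s-1}\ll X^2H^{-J}=X^{-J\eta}$. We conclude that the
positive integer
\[r=k!\,|\Delta|\,d^{J-2}\]
satisfies $\|r\alpha u\|\ll XH^{-k}D^{J-1-k}$. Thus if $Q=XD^{J-1}$
there is an integer $b$ such that
\beql{app}
1\le r\le c_kQ,\;\;\;\;\;|r\alpha u-b|\le c_kQX^{-k},
\eeq
where $c_k$ depends only on $k$.

The choice of $J$ ensures that
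\[1+(J-1)\left(1-\frac2J\right)=J-2+\frac2J\le\frac k2,\]
whence $Q\le X^{k/2-\eta}$. If $(r_1,b_1)$ and $(r_2,b_2)$ are any two
solutions of (\ref{app}), for the same $u$, we then have
\[|b_1r_2-b_2r_1|\le 2c_k^2Q^2X^{-k}<1.\]
Thus all solutions give the same fraction. We write it in lowest terms
as $b_u/r_u$, and we put $r_u=1$ if (\ref{app}) has no solution. The
point here is that $r_u$ does not depend on $d$. We now define $\cD_u$
to be the set of primes in $(D/2,D]$ which do not divide $qr_u$. Since
$qr_u\ll X^{2k}$ and $D\ge X^{1/4}$, we have excluded only $O(1)$
primes.

Assume from now on that $d\in\cD_u$. We have $r_u\mid r$ and
$d\nmid r_u$, so that $r_u\mid k!\,\Delta$. Hence $r_u\ll XD$, and
\[|r_u\alpha u-b_u|=\frac{r_u}{r}|r\alpha u-b|\ll d^{2-J}QX^{-k}\ll XD\cdot X^{-k}.\]
It follows that $\Psi(\alpha u;X)\ll XD=X^{2-2/J-\eta}$, which
contradicts the hypothesis on $\cU$.
\bigskip

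We may therefore conclude that $\Delta=0$. The fractions $n/d$ and
$n'/d'$ are in lowest terms, so that $d=d'$ and $n=n'$. It remains to
show that there are $O(1)$ possibilities for $u'$. If $v=k!\,(u-u')$
then (\ref{yy}) becomes
\[\|\alpha v\,n^{k-j}d^j\|\le k!\,H^{-j},\;\;\;(1\le j\le k).\]
We set $w=[(J-1)/2]\ge 1$, and apply Lemma \ref{divide} with
$\psi=\alpha v$ and
\[\lambda=k!\,H^{-k},\;\;\;l=k,\;\;\;s=k-w.\]
Here $\lambda XH^{s-1}\ll XH^{-w-1}\le X^{-J\eta/2}$, since
$w+1\ge J/2$. The lemma shows that
\beql{vw}
\|\alpha vd^w\|\ll D^wX^{-k}.
\eeq
We also have $v\ll M^k$, whence
\[\left\|\frac{avd^w}{q}\right\|\le\|\alpha vd^w\|+|\beta v|d^w
\ll D^wX^{-k}\frac{\Psi}{q}.\]
However
\[w\left(1-\frac2J\right)\le\frac12\left(J-3+\frac2J\right)\le\frac{k-2}{4},\]
so that $D^w\le X^{(k-2)/4}$, while our assumption that $M\le N^{1/3}$
yields $\Psi\le 2N^{k/2}\le 2X^{3k/4}$. The bound above is thus
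$O(X^{-1/2}q^{-1})$, and we must have $q\mid vd^w$. Since $d\nmid q$
it follows that $q\mid v$.

The left hand side of (\ref{vw}) is now equal to $|\beta v|d^w$,
giving us $\beta v\ll X^{-k}$. We deduce that
\[\frac{|v|}{q}\Psi=|v|+N^k|\beta v|\ll M^k\le\Psi.\]
Hence $v/q$ is an integer of size $O(1)$, and there are $O(1)$ choices
for $u'$. This establishes Lemma \ref{spII}.

\section{Proof of the Theorems}\label{sPT}

We start with Theorem \ref{T2}. If we denote the double sum by $T$,
then Cauchy's inequality in the variable $n$ shows that
\beql{cs}
|T|^2\le X\sum_{m_1,m_2\sim M}f\big(\alpha(m_1^k-m_2^k);X\big).
\eeq
It therefore suffices to prove that the sum on the right is
$O(M^2XN^{\ep-2\sigma})$.

We put $u=m_1^k-m_2^k$, and first consider pairs for which
\beql{low}
\Psi(\alpha u;X)\le 4^{k^2}X^{2-2/J}.
\eeq
These include the pairs with $m_1=m_2$. By (\ref{major}), together
with Lemma \ref{avmaj} for $c=m_2^k$, they contribute
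\[\ll N^{\ep}\left\{XM(MN^{-2\sigma}+1)+M^2X^{1-1/J}\right\}.\]
This is satisfactory, since $M\ge N^{2\sigma}$ and
$X^{1/J}\ge N^{2k\sigma/3}\ge N^{2\sigma}$. If $\Psi\le N$ then every
pair satisfies (\ref{low}), because
\[\Psi(\alpha u;X)\le q+X^kq|\beta u|\le 4^{k^2}\Psi\]
and $N\le X^{3/2}\le X^{2-2/J}$. In this case there is nothing more to
prove.

We may therefore suppose that $M^k\le\Psi$. Let $\cU$ be the set of
values $u$ for which (\ref{low}) fails. Then $\#\cU\ll M^2$, and each
$u\in\cU$ arises from $O(N^{\ep})$ pairs, since $u\ne 0$ and the
divisor $m_1-m_2$ of $u$ determines the pair. We define $H$ and $D$ by
(\ref{HD}), with $\eta=\min(\ep,\tfrac14)$, and take the sets $\cD_u$
from Lemma \ref{spII}. Each of them has $\gg D/\log X$ elements. The
terms of (\ref{shift}) with $d\mid n$ contribute $O(X/D)$, so that on
averaging over $d\in\cD_u$ we obtain
\[\sum_{u\in\cU}f(\alpha u;X)\ll\frac{M^2X}{D}+
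\frac{\log X}{DH}\sum_{u,d,n}W\big(\bxi(\alpha u,d,n)\big).\]
The final sum is over the $O(M^2DX)$ triples satisfying (\ref{fam}).
Lemmas \ref{sieve} and \ref{spII} now yield
\[\sum_{u\in\cU}f(\alpha u;X)\ll M^2XN^{\ep}\left\{D^{-1}+(M^2DX)^{-1/K}\right\}.\]
Here $D\ge N^{1/6}\ge N^{2\sigma}$, and
\[M^2DX=N^2H^{-1}\ge N^{2-2/J-\eta}=N^{2K\sigma-\eta},\]
by (\ref{sig}). This gives the required bound in (\ref{cs}), and
Theorem \ref{T2} follows.
\bigskip

We next consider Theorem \ref{T1}, in which we have $X\ge N^{1/k}$
under either hypothesis. We begin by examining the quantity $\nu$ from
Lemma \ref{spI}. If $X^k\ge\Psi\ge N$ then $\nu\ll 1$. If
$X\ge N^{1/2-\sigma}$ then $M\le\Psi$, and (\ref{aq}) shows that
$\nu\ll 1$ for $M\le N^{1/2}$, and that
$\nu\ll N^{k\sigma}\le N^{1/8}$ for $M>N^{1/2}$. In view of
(\ref{sig}) we therefore have
\beql{nu1}
(\nu/N)^{1/K}\ll N^{-(1-1/J)/K}=N^{-\sigma}
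\eeq
in every case, and
\beql{nu2}
(\nu/M)^{1/2k}\ll N^{-1/6k}\le N^{-\sigma}\;\;\;\mbox{ if }M>N^{1/3}.
\eeq

For terms with $\Psi(\alpha m^k;X)>3kX$ we use (\ref{shift}) with
$d=1$ and $H=X$. (This is a discrete form of the shifting argument
applied to minor arc integrals by Wooley \cite[\S 2]{Wasy}.) For each
$g\mid q$ there are $O(M/g)$ values $m\sim M$ with $(m,q)=g$, and
hence $O(N/g)$ pairs $m,n$. By Lemmas \ref{sieve} and \ref{spI} the
total contribution is
\[\ll N^{\ep}\sum_{g\mid q}(N/g)^{1-1/K}(g^{k-1}\nu)^{1/K}
\ll N^{1+\ep}(\nu/N)^{1/K},\]
which is satisfactory by (\ref{nu1}).

According to (\ref{major}) the other terms contribute
\[\ll MX^{1/2+\ep}+X\sum_{m\sim M}\Psi(\alpha m^k;X)^{-1/k}.\]
The first expression is $O(N^{1-1/2k+\ep})$. When $M\le N^{1/3}$ the
second is $O(N^{1-2\sigma+\ep})$, by the case $c=0$ of Lemma
\ref{avmaj}. To handle larger $M$ we observe that the real numbers
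$\theta$ with $\Psi(\theta;X)\le P$ lie, modulo 1, in the intervals
\[|\theta-b/r|\le Pr^{-1}X^{-k},\;\;\;(1\le b\le r\le P).\]
These may be covered by $O(P^2)$ intervals of length $X^{-k}$. The
first part of Lemma \ref{spI}, summed over dyadic values of $P$,
therefore produces
\[\sum_{\substack{m\sim M\\ (m,q)=g}}\Psi(\alpha m^k;X)^{-2}\ll N^{\ep}g^{k-1}\nu.\]
It then follows from H\"older's inequality that
\[\sum_{m\sim M}\Psi(\alpha m^k;X)^{-1/k}\ll
N^{\ep}\sum_{g\mid q}(M/g)^{1-1/2k}(g^{k-1}\nu)^{1/2k}
\ll MN^{\ep}(\nu/M)^{1/2k}.\]
An appeal to (\ref{nu2}) completes the proof of Theorem \ref{T1}.
\bigskip

We can now prove Theorem \ref{main}. In the notation (\ref{aq}), Ren
\cite[Theorem 1.1]{Ren} has shown that
\[S(\alpha;N)\ll N^{\ep}\left(N^{1/2}\Psi^{1/2}+N^{4/5}+N\Psi^{-1/2}\right).\]
This is enough when $\Psi<N^{3/4}$, the first two terms then being
$O(N^{7/8})$. We therefore assume that $\Psi\ge N^{3/4}$, and define
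\[Y=\left\{\begin{array}{ll}N^{1/3}, & \Psi\le N,\\
\min(N^{1/3},\Psi^{1/k}), & \Psi>N.\end{array}\right.\]
Thus $Y\ge N^{1/k}\ge N^{4\sigma}$, and Theorem \ref{T2} applies
whenever $N^{2\sigma}\le M\le Y$.

Heath-Brown's identity \cite{HBid} states that
\[\Lambda(n)=\sum_{j=1}^k(-1)^{j-1}\binom kj
\sum_{\substack{n_1\cdots n_{2j}=n\\ n_{j+1},\ldots,n_{2j}\le N^{1/k}}}
(\log n_1)\,\mu(n_{j+1})\cdots\mu(n_{2j})\]
for $n\le N$. We insert this into $S(\alpha;N)$ and split each
variable into ranges $N_i\le n_i<2N_i$ with $N_i\ge 1$. This produces
$O((\log N)^{2k})$ non-empty sums, in each of which
\[N\ll N_1\cdots N_{2j}\le N.\]
Suppose firstly that some sub-product $M$ of the $N_i$ lies in
$[N^{2\sigma},Y]$. We let $m$ be the product of the corresponding
variables and $n$ the product of the others. Then $m\sim M$, the
condition $N/2<mn\le N$ restricts $n$ to a subinterval of $(0,N/M]$,
and the coefficients attached to $m$ and $n$ are $O(N^{\ep})$. Theorem
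\ref{T2} therefore gives a bound $O(N^{1-\sigma+\ep})$.

If there is no such sub-product, then those $N_i$ which are less than
$N^{2\sigma}$ must have product $L<N^{2\sigma}$. Otherwise we could
multiply them together one at a time until we reached the range
$[N^{2\sigma},N^{4\sigma}]$. All the other $N_i$ exceed $Y$, and there
is at least one of them. Let $N_h$ be the largest. Since
$N_h>N^{1/k}$, the variable $n_h$ has coefficient $1$ or $\log n_h$.
We take $M$ to be the product of the $N_i$ for $i\ne h$, and set
$X=N/M\ge N_h$. After a partial summation our sum is then
\[\ll N^{\ep}\sum_{m\sim M}f(\alpha m^k;X).\]
If $Y<N^{1/3}$ we have $X^k>Y^k=\Psi>N$. If $Y=N^{1/3}$ then at most
two of the $N_i$ can exceed $Y$, whence $M\le LN_h\le N^{2\sigma}X$
and $X\ge N^{1/2-\sigma}$. In either event Theorem \ref{T1} applies,
and gives a bound $O(N^{1-\sigma+\ep})$. This proves Theorem
\ref{main}.
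\bigskip

It remains to deduce the corollaries. With $a/q$ as in Corollary
\ref{c1}, we choose coprime integers $b$ and $r\ge 1$ so that
$\Psi=r+N^k|r\alpha-b|$. If $b/r=a/q$ then $\Psi\ge q$, and otherwise
\[1\le|ar-bq|\le q|r\alpha-b|+r|q\alpha-a|\le\Psi(qN^{-k}+q^{-1}).\]
Thus $\Psi^{-1}\le q^{-1}+qN^{-k}$ in both cases, and Corollary
\ref{c1} follows. Finally, when $\alpha$ is an algebraic irrational
Roth's theorem gives $\|r\alpha\|\gg_{\alpha}r^{-2}$, so that
$\Psi(\alpha;N)\gg_{\alpha}N^{k/3}$ for all $N$. We then obtain
Corollary \ref{c2} by summing the bound of Theorem \ref{main} over
dyadic ranges, discarding the higher powers of primes, and removing
the weight $\log p$ by partial summation.

\end{document}
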